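\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Sharp extension exponents for intrinsic Lipschitz graphs]{Sharp extension exponents for low-dimensional intrinsic Lipschitz graphs in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Di Donato and F\"assler, an intrinsic $L$-Lipschitz graph over part of a $k$-dimensional horizontal subgroup of $\He^n$ extends to an entire intrinsic $L'$-Lipschitz graph. We determine how the best $L'$ grows with $L$, for all $1\le k\le n$. The exponent is $1$ for $k\le n/2$, it is $k/(n-k)$ for $n/2\le k\le 2n/3$, and it is $2$ for $k\ge 2n/3$. Our upper and lower bounds agree up to constants, except for a power of $\log L$ in an intermediate range of dimensions. We also find the exact order for small $L$, and a bound independent of $k$ and $n$.
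\end{abstract}

\maketitle

\section{Introduction}

We study how much the Lipschitz constant of a low-dimensional intrinsic Lipschitz graph must increase when the graph is extended. Throughout, the \emph{Heisenberg group} $\He^n$ is $\R^{2n}\times\R$ with the product
\[
(p,t)\cdot(p',t')=\Big(p+p',\,t+t'+\tfrac12\sum_{i=1}^n(p_ip'_{n+i}-p'_ip_{n+i})\Big)
\]
and the gauge $\|(p,t)\|=\max\{|p|,\sqrt{|t|}\}$.

\emph{Intrinsic Lipschitz graphs} go back to Franchi, Serapioni, and Serra Cassano \cite{FSS}. Those over horizontal subgroups serve as model sets for low-dimensional quantitative rectifiability \cite{FO,FPZ,CFZ}. Let $\V$ be a horizontal subgroup of dimension $k\in\{1,\dots,n\}$, with complementary vertical subgroup $\W$. Di Donato and F\"assler \cite[Theorem 1.2]{DF} proved that every intrinsic $L$-Lipschitz map from a subset of $\V$ to $\W$ has an intrinsic $L'$-Lipschitz extension to $\V$, with $L'=L'(L,k,n)$. Let $\Lambda_{k,n}(L)$ be the infimum of such $L'$. Its Euclidean counterpart equals $L$, by Kirszbraun's theorem. In the following statement, implicit constants depend only on $n$.

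\begin{thm}[Sharp intrinsic Lipschitz extension]\label{t:main}
Let $1\le k\le n$, put $m=n-k$, and let
\[
\gamma=\begin{cases}1,&k\le n/2,\\ k/(n-k),&n/2\le k\le 2n/3,\\ 2,&k\ge 2n/3.\end{cases}
\]
\begin{enumerate}
\item For $L\ge2$,
\[
L^\gamma(\log L)^{-8m-4}\lesssim\Lambda_{k,n}(L)\lesssim L^\gamma .
\]
\item For $L\ge 2$ one has $\Lambda_{k,n}(L)\sim L^\gamma$, except possibly when $m\ge2$ and $m+2\le k\le 2m+1$.
\item For $0<L\le2$, one has $\Lambda_{1,n}(L)\sim L$, and $\Lambda_{k,n}(L)\sim\sqrt L$ if $k\ge2$.
\item $\Lambda_{k,n}(L)\le C\max\{\sqrt L,L^2\}$ for all $L>0$, with $C$ an absolute constant.
\end{enumerate}
\end{thm}

In particular, $\Lambda_{k,n}$ grows linearly if and only if $k\le n/2$. The exponent is determined for every pair $(k,n)$. We do not know whether a logarithmic factor is really present in the range excluded in (2), whose first member is $(k,n)=(4,6)$.

\medskip

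The bound $C\max\{L,L^2\}$ for $k=n=1$ is due to F\"assler and Orponen \cite{FO}. For large $L$, the constants in \cite[Section 4]{DF} give $O(L^2)$ if $k=n$, and $O(L^3)$ if $k<n$. A rescaling reduces the latter to $O(L^2)$. We are not aware of earlier subquadratic bounds, or of earlier superlinear lower bounds for $k<n$. Extension theorems for graphs of low \emph{co}dimension can be found in \cite{NY,V}. The corona decomposition of \cite{DF}, which concerns $k=1$, has recently received a counterpart for all $k$ \cite{CFZ}, and we do not discuss it here.

The first threshold in Theorem \ref{t:main} has a simple explanation. An intrinsic Lipschitz map has $2m$ coordinates which, together with the vertical one, behave for large $L$ like a Lipschitz map into $\He^m$. The pair $(\R^k,\He^m)$ has the Lipschitz extension property exactly when $k\le m$ \cite{WY1,BF,RW}. For $k>m$, the failure of horizontality has to be absorbed by the remaining $k$ coordinates. We do this with a Whitney partition of unity in which, locally, all but $m+1$ functions vary very slowly. It is built from long folded tubes, an idea related to Guth's snake maps \cite{G}.

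\medskip

For the lower bounds we use a Jacobian estimate and a degree argument. When $k=m+1$, this is a quantitative form of the obstruction in \cite{BF,RW}. In higher dimensions we need data which are almost Lipschitz into a Heisenberg group and yet enclose volume. These are provided by our second result. Here $\G_j$ is the group $\He^j$ in the polarized coordinates of Section \ref{ss:jets}, and $d_c$ is its Carnot--Carath\'eodory metric.

\begin{thm}[Almost Lipschitz maps of degree one]\label{t:sphere}
Let $j\ge1$ and $0<\eta<1/2$. There are an open set $\Omega$ with $B(0,2)\subset\Omega\subset B(0,3)\subset\R^{2j+1}$ and a map $F:\partial\Omega\to\G_j=\R^{2j+1}$ such that, for all $x,x'\in\partial\Omega$,
\[
|F(x)-x|\le\tfrac14\quad\text{and}\quad d_c(F(x),F(x'))\le C(j)\,\eta^{-4j-2}|x-x'|^{1-\eta}.
\]
\end{thm}

The proof iterates a map that collapses part of each cell, in the tradition of Kaufman \cite{K}. The way we bound the iterates, by counting how often an orbit can drop to a lower stratum, is taken from the construction of H\"older maps into $\He^1$ by Wenger and Young \cite{WY2}. Related iterations with logarithmic losses appear in \cite{BGM}. H\"older maps from Euclidean balls into higher Heisenberg groups are constructed by convex integration in \cite{S}. Exponents near $1$ are possible in Theorem \ref{t:sphere} because $\partial\Omega$ is allowed to be fractal.

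\medskip

\textbf{Structure of the paper.} Section \ref{s:def} contains the definitions, and Section \ref{s:elem} translates the problem into one about jets. The upper bounds are proved in Section \ref{s:ext}. Section \ref{s:obs} contains the proof of Theorem \ref{t:sphere}, the lower bounds, and the proof of Theorem \ref{t:main}.

\section{Definitions}\label{s:def}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the dimensions, and $A\sim B$ if $A\lesssim B\lesssim A$. The letter $c$ denotes small positive constants of the same kind. Always $m=n-k$.

\subsection{Intrinsic Lipschitz graphs}
Let $V\subset\R^{2n}$ be a $k$-dimensional isotropic subspace, $\V=V\times\{0\}$, and $\W=V^\perp\times\R$. Each $p\in\He^n$ factors uniquely as $\pi_\V(p)\cdot\pi_\W(p)$ with factors in $\V$ and $\W$.

\begin{definition}
A map $\phi:E\subset\V\to\W$ is \emph{intrinsic $L$-Lipschitz} if $\Phi(x):=x\cdot\phi(x)$ satisfies
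\[
\|\pi_\W(\Phi(x)^{-1}\Phi(x'))\|\le L\|\pi_\V(\Phi(x)^{-1}\Phi(x'))\|,\qquad x,x'\in E.
\]
\end{definition}

After an isometric automorphism, $V$ is spanned by the first $k$ coordinate vectors; see \cite[Section 2.1]{DF}. We identify $\V$ with $\R^k$ and write
\[
\phi=(0,u,y,v,t)\in\R^k\times\R^m\times\R^k\times\R^m\times\R,\qquad z=(u,v).
\]

\subsection{Jets}\label{ss:jets}
We use a variant of the tame maps of \cite{FO,DF}. Given a map $(z,y,f):E\subset\R^k\to\R^{2m}\times\R^k\times\R$, put
\[
R(x,x')=f(x')-f(x)-y(x)\cdot(x'-x)-v(x)\cdot(u(x')-u(x)).
\]

\begin{definition}
The map $(z,y,f)$ is an \emph{$(a,b)$-jet} if $z$ is $a$-Lipschitz, $y$ is $b$-Lipschitz, and $|R(x,x')|\le a^2|x-x'|^2$ on $E$. An \emph{$L$-jet} is an $(L,L)$-jet.
\end{definition}

Let $\G_j$ be $\R^{2j}\times\R$ with the product
\[
(u,v,f)(u',v',f')=(u+u',v+v',f+f'+v\cdot u')
\]
and the dilations $\delta_\lambda(z,f)=(\lambda z,\lambda^2f)$. It is isomorphic to $\He^j$, and
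\[
d_c((z,f),(z',f'))\sim|z'-z|+|f'-f-v\cdot(u'-u)|^{1/2}.
\]
Thus jets with $y=0$ are, up to constants, Lipschitz maps into $\G_m$.

\section{Elementary properties of jets}\label{s:elem}

\subsection{Connection with intrinsic Lipschitz maps}

\begin{lemma}\label{l:jet}
Put $f=\frac12u\cdot v-t$. If $\phi$ is intrinsic $L$-Lipschitz, then $(z,y,f)$ is a $2L$-jet. If $(z,y,f)$ is an $L$-jet, then $\phi$ is intrinsic $2L$-Lipschitz.
\end{lemma}

\begin{proof}
Let primes denote values at $x'$. By \cite[Lemma 3.1]{DF}, $\phi$ is intrinsic $L$-Lipschitz if and only if $(z,y)$ is $L$-Lipschitz and
\[
H:=t'-t+y\cdot(x'-x)+\tfrac12(u'\cdot v-u\cdot v')
\]
satisfies $|H|\le L^2|x-x'|^2$. It remains to note that $R+H=\frac12(u'-u)\cdot(v'-v)$.
\end{proof}

It therefore suffices to study extensions of jets. The substitution $(z,y,f)\mapsto(\lambda z,\lambda^2y,\lambda^2f)$ turns $(a,b)$-jets into $(\lambda a,\lambda^2b)$-jets. Moreover,
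\begin{equation}\label{e:cocycle}
R(x,x'')=R(x,x')+R(x',x'')+(y'-y)\cdot(x''-x')+(v'-v)\cdot(u''-u').
\end{equation}
Taking $x''=x$ shows that for $k=1$, the component $y$ of an $(a,b)$-jet is $3a^2$-Lipschitz.

\subsection{Infinitesimal conditions}
We write $du\wedge dv=\sum_i du_i\wedge dv_i$, and similarly for other vector-valued maps.

\begin{lemma}\label{l:inf}
\begin{enumerate}
\item Let $(z,y,f)$ be a jet on $\R^k$, and let $g$ be a locally Lipschitz map from an open subset of $\R^d$ to $\R^k$. Then, almost everywhere,
\begin{align*}
d(f\circ g)-(v\circ g)\cdot d(u\circ g)&=(y\circ g)\cdot dg,\\
d(u\circ g)\wedge d(v\circ g)&=d(y\circ g)\wedge dg.
\end{align*}
\item Suppose that $z,y,f$ are smooth near a segment $[x,x']$, and that $|Dz|\le a$, $|Dy|\le b$ and $df=y\cdot dx+v\cdot du$ on it. Then $|R(x,x')|\le(a^2+b)|x-x'|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ is locally Lipschitz. The bound on $R$ gives the first identity wherever $g$, $u\circ g$ and $f\circ g$ are differentiable. The second identity is the distributional exterior derivative of the first. For (2), integrate $(y-y(x))\cdot dx+(v-v(x))\cdot du$ along the segment.
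\end{proof}

\section{Extension results}\label{s:ext}

\subsection{A dimension-free bound}
We first combine the reduction used in \cite[Section 4.2]{DF} with scaling and with the following theorem of Wells and Le Gruyer \cite{W,LG}. Suppose that $X\subset\R^n$ and that $f:X\to\R$ and $G:X\to\R^n$ satisfy
\[
|G(p)-G(q)|\le\lambda|p-q|,\qquad|f(q)-f(p)-G(p)\cdot(q-p)|\le\lambda|p-q|^2
\]
on $X$. Then there is $F\in C^{1,1}(\R^n)$ with $(F,\nabla F)=(f,G)$ on $X$ and $\Lip(\nabla F)\le C\lambda$, where $C$ is absolute.

\begin{proposition}\label{p:free}
Every $(a,a^2)$-jet, $a>0$, extends to a $(Ca,Ca^2)$-jet on $\R^k$, with $C$ absolute.
\end{proposition}

\begin{proof}
By scaling, let $a=1$. Extend $u$ to a $1$-Lipschitz map $\bar u$ by Kirszbraun's theorem. Apply the quoted theorem with $\lambda=\sqrt2$ to $f$ and $G=(y,v)$, viewed as functions on $X=\{(x,u(x)):x\in E\}$. Put $\bar f(x)=F(x,\bar u(x))$ and $(\bar y,\bar v)(x)=\nabla F(x,\bar u(x))$. The required bound on $R$ is Taylor's inequality for $F$.
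\end{proof}

\subsection{Partitions of unity with few fast members}
Assume $m\ge1$ and fix $\kappa\in(0,1]$. Let $\Delta=\{p\in[0,1]^{\{0,\dots,k\}}:\sum p_i=1\}$, and let $\Delta_d$ be its $d$-skeleton.

Let $X$ be a subset of a Euclidean space and $M\ge1$. We say that $F:X\to\Delta$ has \emph{speed $M$} if every point of $X$ is the centre of a ball $B$ of radius $\gtrsim1/M$ such that $F|_{X\cap B}$ extends to a smooth map $G:B\to\R^{k+1}$ with
\[
|D^\nu G|\lesssim M^\nu,\qquad|D^\nu G_i|\lesssim\kappa M^\nu\quad(i\notin S),\qquad\nu=1,2.
\]
Here $S$ is a set of at most $m+1$ indices, which may depend on $B$. The implicit constants increase a bounded number of times below, and never depend on $\kappa$ or $M$.

Suppose that $K\ge1$ and that $g:X'\to X$ extends smoothly to a ball of radius $\gtrsim1/K$ about each point, with $|D^\nu g|\lesssim K^\nu$ for $\nu=1,2$. Then $F\circ g$ has speed $KM$, by the chain rule. Write $Q_s=[-s,s]^d$.

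\begin{lemma}\label{l:snake}
Let $d\ge2$, let $\sigma$ be a face of $\Delta$, and let $F:Q_5\setminus Q_1\to\sigma$ have speed $M$. If $K\ge1$ and $K^d\kappa M\ge1$, then there is a map $\widetilde F:Q_5\to\sigma$ of speed $KM$ which equals $F$ outside $Q_4$.
\end{lemma}

\begin{proof}
We may assume $K\ge100$. Put $A=Q_5\setminus Q_1$, fix $o\in A$, and write $x=(\hat x,x_d)$. The identity of $S^{d-1}$ is homotopic to a map that is constant outside a disc. Hence we can fix, depending only on $d$, smooth maps
\[
q:\R^{d-1}\to A,\qquad g:Q_5\setminus\operatorname{int}Q_2\to A
\]
with the following properties. The map $q$ equals $o$ outside the unit ball. The map $g$ is the identity outside $Q_4$, equals $q(\hat x)$ near the face $x_d=-2$ of $Q_2$, and equals $o$ near the other faces.

Extend $g$ to $Q_2\cap\{x_d\le-1\}$ by $g(x)=q(\lambda(x_d)\hat x)$. Here $\lambda$ increases from $1$ to $K$, is constant near both endpoints, and satisfies $|\lambda'|+|\lambda''|\lesssim K$. Then $|D^\nu g|\lesssim K^\nu$. We put $\widetilde F=F\circ g$ wherever $g$ is defined.

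In a cubical grid of mesh $10/K$, choose a self-avoiding path with $\sim K^d$ edges which starts at $(0,-1)$ in the direction $e_d$ and then stays in $(-1,1)^d$. Thicken it, rounding each corner by a fixed smooth elbow scaled by $1/K$. This gives a smooth embedding
\[
T:\overline B^{d-1}(0,2)\times[0,N]\to Q_2\cap\{x_d\ge-1\},\qquad N\sim K^d,
\]
with $|D^\nu T^{-1}|\lesssim K^\nu$, and with $T(\xi,s)=(\xi/K,-1+s/K)$ for $s\le1$. Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$. Put
\[
\widetilde F(T(\xi,s))=F(o)+\chi(s/N)\big(F(q(\xi))-F(o)\big),
\]
and $\widetilde F=F(o)$ on the rest of $Q_2\cap\{x_d\ge-1\}$.

The formulas agree on neighbourhoods of width $\gtrsim1/K$ of the interfaces, and the values lie in the convex set $\sigma$. As a function of $x$, the map $F(q(\xi))$ has speed $KM$. The factor $\chi(s/N)$ has derivatives of order $\nu=1,2$ of size
\[
\lesssim K^\nu/N\lesssim\kappa MK^\nu\le\kappa(KM)^\nu .
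\]
The product rule shows that $\widetilde F$ has speed $KM$.
\end{proof}

\begin{proposition}\label{p:simplex}
If $k\ge m$, there is a map $\Psi:\Delta\to\Delta$ of speed $\kappa^{m/k-1}$ which sends every face into itself.
\end{proposition}

\begin{proof}
We construct such maps $\Psi_d:\Delta_d\to\Delta_d$, of speed $M_d=\kappa^{m/d-1}$, for $d=m,\dots,k$. Fix a smooth $\chi\ge0$ vanishing exactly on $(-\infty,\frac1{2k+2}]$, and put $\rho(p)_i=\chi(p_i)/\sum_l\chi(p_l)$. This map is smooth near $\Delta$ and preserves faces. If $p\in\Delta$ and $p_i=0$, then $\rho_i$ vanishes on a ball of fixed radius about $p$. So we may take $\Psi_m=\rho|_{\Delta_m}$.

Suppose that $\Psi_{d-1}$ is given. The map $\rho$ sends a fixed open neighbourhood $\mathcal N$ of $\Delta_{d-1}$ in $\Delta$ into $\Delta_{d-1}$. Thus $F=\Psi_{d-1}\circ\rho$ preserves faces and has speed $M_{d-1}$ on $\mathcal N$. Identify the interior of each $d$-face $\sigma$ with $\R^d$ by a fixed diffeomorphism, so that $\sigma\setminus\mathcal N\subset Q_1$. Apply Lemma \ref{l:snake} in each $\sigma$, with
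\[
K=(\kappa M_{d-1})^{-1/d}=\kappa^{-m/(d(d-1))}\ge1.
\]
The changes take place at a fixed distance from $\Delta_{d-1}$. The resulting map on $\Delta_d$ therefore has speed $KM_{d-1}=M_d$.
\end{proof}

Now let $E\subset\R^k$ be closed and nonempty, $U=\R^k\setminus E$, and $r(x)=\dist(x,E)$. We use the standard triangulation of $U$ obtained from its dyadic Whitney cubes. For each $x\in U$, take a smallest Whitney cube containing $x$, and the relatively open face of that cube containing $x$. These faces partition $U$. Triangulate them in order of dimension, by coning from their centres.

The simplices have finitely many shapes up to similarity, and diameters comparable to their distance from $E$. Each vertex belongs to boundedly many simplices. If we colour a vertex $w$ by the dimension $i(w)\in\{0,\dots,k\}$ of the face whose centre it is, then the vertices of a simplex have distinct colours. Let $W(x)$ be the vertex set of the smallest simplex containing $x$.

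\begin{proposition}\label{p:pu}
Let $L\ge1$ and $M=L^{\max\{k/m-1,\,0\}}$. There is a smooth partition of unity $\{\psi_w\}$ on $U$, indexed by the vertices, with the following property. For $x\in U$ and $r=r(x)$, on the ball $B=B(x,cr/M)$ we have:
\begin{enumerate}
\item $\psi_w=0$ unless $w\in W(x)$;
\item $|D\psi_w|\lesssim M/r$ for all $w$;
\item there is a nonempty set $S\subset W(x)$ with $\#S\le m+1$ such that
\[
|D\psi_w|\lesssim\frac1{Lr},\qquad|D^2\psi_w|\lesssim\frac M{Lr^2},\qquad w\notin S.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h_w$ be the piecewise affine hat functions. At each point, one of them is at least $1/(k+1)$. So there is a smooth partition of unity $\{\varphi_w\}$ with $\varphi_w$ supported in $\{h_w\ge\frac1{2k+2}\}$ and $|D^\nu\varphi_w|\lesssim r^{-\nu}$ for $\nu=1,2$. On $B(x,cr)$, only the functions with $w\in W(x)$ can be nonzero. If $k\le m$, take $\psi_w=\varphi_w$ and $S=W(x)$.

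If $k>m$, apply Proposition \ref{p:simplex} with $\kappa=L^{-k/m}$. Then $\Psi$ has speed $M$, and $\kappa M=1/L$. Define $p:U\to\Delta$ by $p_i=\sum_{i(w)=i}\varphi_w$. Put $\psi_w=\Psi_{i(w)}\circ p$ on $\{h_w>0\}$ and $\psi_w=0$ elsewhere. Since $\Psi$ preserves faces, $\psi_w$ vanishes wherever $\varphi_w$ does. Hence these functions form a smooth partition of unity, and (1) holds. On $B$ we have $\psi_w=\Psi_{i(w)}\circ p$ for $w\in W(x)$, so (2) and (3) follow from the chain rule.
\end{proof}

\subsection{Extension of jets}

\begin{thm}\label{t:ext}
Let $m\ge1$ and $L\ge1$. Every $L$-jet on $E\subset\R^k$ extends to an $L'$-jet on $\R^k$ with $L'\lesssim L^{\max\{1,k/m\}}$.
\end{thm}

\begin{proof}
A jet extends to $\overline E$ by continuity, so let $E$ be closed and nonempty. We use the notation of Proposition \ref{p:pu}, and aim for $L'\lesssim ML$. For $a\in E$ and $(x,q)\in\R^k\times\R^m$, put
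\[
A_a(x,q)=f(a)+y(a)\cdot(x-a)+v(a)\cdot(q-u(a)).
\]
Then
\begin{equation}\label{e:diff}
(A_{a'}-A_a)(x,q)=R(a,a')+(y(a')-y(a))\cdot(x-a')+(v(a')-v(a))\cdot(q-u(a')).
\end{equation}
For each vertex $w$, choose a nearest point $a_w\in E$, and write $A_w=A_{a_w}$.

\emph{Step 1: general position.} Enumerate the vertices and choose successively points $u_w\in B(u(a_w),Lr(w))\subset\R^m$. We require that $u_w$ have distance at least $cLr(w)$ from the affine hull of $\{u_{w'}:w'\in S'\}$, whenever $S'$ is a nonempty set of at most $m$ earlier vertices spanning a simplex together with $w$. There are boundedly many such hulls, all of dimension less than $m$. So the choice is possible for small $c$, by comparing volumes.

Let $S\subset W(x)$ have at most $m+1$ elements, and let $w_0\in S$. The points $u_w$, $w\in S$, span a simplex of diameter $\lesssim Lr$ and of volume $\gtrsim(Lr)^{\#S-1}$, where $r=r(x)$. Hence there are vectors $\xi_w\in\R^m$ with
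\begin{equation}\label{e:dual}
|\xi_w|\lesssim\frac1{Lr},\qquad\xi_w\cdot(u_{w'}-u_{w_0})=\delta_{ww'},\qquad w,w'\in S\setminus\{w_0\}.
\end{equation}
On $U$, define
\[
\bar u=\sum_w\psi_wu_w,\qquad\bar f(x)=\sum_w\psi_w(x)A_w(x,\bar u(x)).
\]
By Proposition \ref{p:pu}(2), $|D\bar u|\lesssim ML$.

\emph{Step 2: the error term.} We claim that there are smooth maps $V:U\to\R^m$ and $Y:U\to\R^k$ with
\begin{gather}
\sum_wA_w(x,\bar u)\,d\psi_w=V\cdot d\bar u+Y\cdot dx,\label{e:VY}\\
|V|+|Y|\lesssim Lr,\qquad|DV|+|DY|\lesssim ML.\label{e:VYest}
\end{gather}
First take a ball $B$ and a set $S$ as in Proposition \ref{p:pu}, and fix $w_0\in S$. For the vertices $w$ allowed by part (1) of that proposition, put $g_w(x)=(A_w-A_{w_0})(x,\bar u(x))$. By \eqref{e:diff}, on $B$ we have
\[
|g_w|\lesssim L^2r^2,\qquad|Dg_w|\lesssim ML^2r.
\]
Set
\[
V_B=\sum_{w\in S\setminus\{w_0\}}g_w\xi_w,\qquad
Y_B=\sum_{w\notin S}\big(g_w-V_B\cdot(u_w-u_{w_0})\big)\nabla\psi_w .
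\]
As $\sum d\psi_w=0$, the left side of \eqref{e:VY} is $\sum g_w\,d\psi_w$, and $d\bar u=\sum(u_w-u_{w_0})\,d\psi_w$. By \eqref{e:dual}, $V_B\cdot(u_w-u_{w_0})=g_w$ for $w\in S$. So $(V_B,Y_B)$ solves \eqref{e:VY} on $B$.

The bounds \eqref{e:VYest} for $V_B$ follow from \eqref{e:dual}. The coefficients in $Y_B$ obey the same bounds as $g_w$. Proposition \ref{p:pu}(3) then gives
\[
|Y_B|\lesssim\frac{L^2r^2}{Lr}=Lr,\qquad|DY_B|\lesssim\frac{ML^2r}{Lr}+L^2r^2\frac M{Lr^2}\lesssim ML.
\]
Finally, glue the local solutions using a partition of unity with gradients $\lesssim M/r$, subordinate to a boundedly overlapping family of the balls $B$. This preserves the linear equation \eqref{e:VY} and the bounds \eqref{e:VYest}.

\emph{Step 3: conclusion.} Put $\bar v=\sum\psi_wv(a_w)+V$ and $\bar y=\sum\psi_wy(a_w)+Y$ on $U$, and keep the given jet on $E$. On $U$ we then have
\[
d\bar f=\bar y\cdot dx+\bar v\cdot d\bar u,\qquad|D\bar z|+|D\bar y|\lesssim ML.
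\]
If $a\in E$ is nearest to $x\in U$, the definitions, \eqref{e:diff} and \eqref{e:cocycle} give
\begin{equation}\label{e:near}
|\bar z(x)-z(a)|+|\bar y(x)-y(a)|\lesssim Lr(x),\qquad|R(a,x)|+|R(x,a)|\lesssim L^2r(x)^2.
\end{equation}
Let $x,x'\in\R^k$. If $|x-x'|<\max\{r(x),r(x')\}$, the segment $[x,x']$ lies in $U$, and Lemma \ref{l:inf}(2) gives the jet inequalities with constant $\lesssim ML$. Otherwise let $a,a'\in E$ be nearest to $x,x'$. The steps of the chain $x,a,a',x'$ have length at most $3|x-x'|$. The inequalities follow from \eqref{e:near}, the hypothesis on $E$, and \eqref{e:cocycle}.
\end{proof}

\section{Obstructions to extension}\label{s:obs}

\subsection{Almost Lipschitz maps of degree one}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
Write $\G=\G_j$, and put
\[
\epsilon=\frac\eta{20},\qquad\mu=\frac2{(1-2\epsilon)(1-4\epsilon)}.
\]
Since $\log(\mu/2)\le7\epsilon\le\eta\log2$, we have $\mu^{1-\eta}\le2$. Let $\vartheta:\R\to\R$ equal $i$ on $[i-\epsilon,i+\epsilon]$ for each $i\in\Z$, and be affine in between. Implicit constants will not depend on $\epsilon$.

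\emph{Step 1: a planar map.} There is a self-map $P=(P_1,P_2)$ of $\R\times[0,1]$ such that:
\begin{itemize}
\item[(a)] $P(\tau+1,h)=P(\tau,h)+(4,0)$, $|P_1-4\tau|\le4$, and $\Lip P\lesssim1/\epsilon$;
\item[(b)] $P(\tau,h)=(4\tau,\vartheta(h))$ if $\tau\in\Z$ or $h\notin(\epsilon,1-\epsilon)$;
\item[(c)] $P$ is locally $\mu$-Lipschitz on $P^{-1}((\R\setminus\Z)\times(0,1))$.
\end{itemize}
To see this, let $S_1,\dots,S_4$ be the squares of side $1/4$ concentric with the quarters of $Q=[0,1]^2$. Fix a piecewise linear homeomorphism $Q\to[0,4]\times[0,1]$ which equals $(4\tau,h)$ on $\partial Q$ and maps $S_i$ homothetically onto the square of side $1/2$ concentric with $[i-1,i]\times[0,1]$. It exists because four disjoint discs in a disc can be moved to any other four by an isotopy fixing the boundary. Follow it by the map which, in each unit square, doubles the small square and projects the rest radially to the boundary. Call the composition $P^0$.

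Let $H:Q\to Q$ be a radial homeomorphism on each quarter, which fixes the boundary of the quarter and shrinks the concentric square of side $1/2-2\epsilon$ homothetically onto $S_i$. We can arrange $\Lip H\lesssim1/\epsilon$. Put $P(\tau,h)=P^0(H(\tau,\vartheta(h)))$ on $Q$, and extend by the periodicity in (a). Properties (a) and (b) are clear. On the set in (c), $P$ is locally the composition of $(\tau,h)\mapsto(\tau,\vartheta(h))$ and a homothety of ratio $2/(1-4\epsilon)$.

\emph{Step 2: a self-map of $Y=\G\times[0,1]$.} Give $Y$ the product of a left-invariant Riemannian metric and the usual metric. Let $\pi:Y\to\G$ and $h:Y\to[0,1]$ be the projections. For $a\in\Z^{2j}$ we use the chart
\[
\iota_a(\zeta,\tau,h)=((a,0)\cdot(\zeta,\tau),h).
\]
Let $\beta:\R^{2j}\to\R^{2j}$ apply $s\mapsto\vartheta(2s)$ to each coordinate. Let $\mathcal C$ be the family of connected components of
\[
\{s\in\R:s\in\Z\text{ or }\vartheta(2s)\notin\Z\}^{2j}.
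\]
These are boxes, possibly degenerate, at mutual distance at least $\epsilon/2$. On each $C\in\mathcal C$, the integer parts $a=\lfloor z\rfloor$ and $\lfloor\beta(z)\rfloor=2a+\alpha$ are constant, and $\alpha\in\{0,1\}^{2j}$. Define $D_C:Y\to Y$ by
\[
D_C(\iota_a(\zeta,\tau,h))=\big((2a,0)\cdot(\alpha,0)\cdot(\beta(\zeta)-\alpha,P_1(\tau,h)),\ P_2(\tau,h)\big).
\]
In the charts $\iota_a$ and $\iota_{2a+\alpha}$, this map is
\begin{equation}\label{e:chart}
(\zeta,\tau,h)\mapsto(\beta(\zeta)-\alpha,\ P_1(\tau,h)+l,\ P_2(\tau,h))
\end{equation}
for an integer $l$ depending on $C$. Every $D_C$ has $z$-component $\beta(z)$.

Choose a $\Z^{2j}$-periodic partition of unity $\{\chi_C\}$ on $\R^{2j}$ such that $\chi_C=1$ on $C$, $\Lip\chi_C\lesssim1/\epsilon$, and $\chi_C$ is supported within bounded distance of $C$. Products of piecewise linear functions of one variable will do. Put $D=\sum_C\chi_C(z)D_C$, the sum being taken in coordinates.

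Let $g$ belong to the lattice $\Z^{2j+1}\subset\G$, and let $b$ be its $z$-component. By (a), $D_{C+b}(gp)=\delta_2(g)D_C(p)$ for $p\in Y$. Left translations are affine, so $D(gp)=\delta_2(g)D(p)$. It therefore suffices to estimate $D$ on a fixed compact set, and we obtain
\begin{equation}\label{e:D}
\Lip D\lesssim1/\epsilon,\qquad d_c(\pi D(p),\delta_2\pi(p))\lesssim1.
\end{equation}
Moreover, (b) gives
\begin{equation}\label{e:collar}
h(p)\le\epsilon\ \Rightarrow\ h(Dp)=0,\qquad h(p)\ge1-\epsilon\ \Rightarrow\ h(Dp)=1.
\end{equation}

\emph{Step 3: growth of the iterates.} Let $Y^\circ=\G\times(0,1)$. We claim that every Lipschitz curve $\omega$ in $Y$ satisfies
\begin{equation}\label{e:growth}
|(D^i\circ\omega)'|\lesssim\epsilon^{-4j-1}\mu^i|\omega'|
\end{equation}
at almost every time at which $D^i\circ\omega\in Y^\circ$. At such times all earlier iterates lie in $Y^\circ$ too, by \eqref{e:collar}.

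Write each point as $p=\iota_a(\zeta,\tau,h)$ with $a=\lfloor z\rfloor$. Measure velocities at $p$ in this chart; the result is comparable to the Riemannian speed. Define the \emph{rank} of $p$ as twice the number of non-integer coordinates of $z$, plus $1$ if $\tau\notin\Z$. It lies between $0$ and $4j+1$.

Suppose that $p,Dp\in Y^\circ$. If $z$ lies in no $C\in\mathcal C$, then $\beta(z)$ has fewer non-integer coordinates than $z$, so the rank drops. If $z\in C$, then $D$ is given by \eqref{e:chart}, and the rank does not increase, by (b). If it stays the same, then either $\tau\in\Z$, or $(\tau,h)$ lies in the set in (c). For each $C$ and each of these two alternatives, the restriction of \eqref{e:chart} to the corresponding set is locally $\mu$-Lipschitz.

There are countably many such sets, and almost every time that a curve spends in one of them is a density point of such times. So, at almost every time, a step that preserves the rank multiplies the speed by at most $\mu$. There are at most $4j+1$ other steps, and by \eqref{e:D} each multiplies the speed by $\lesssim1/\epsilon$. This proves \eqref{e:growth}.

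\emph{Step 4: the limit.} Put $F_i=\delta_{2^{-i}}\circ\pi\circ D^i$. By \eqref{e:D}, these maps converge to a map $F_\infty$ with $d_c(F_i,F_\infty)\lesssim2^{-i}$. Let
\[
Z=\{p:D^ip\in Y^\circ\text{ for all }i\ge0\}.
\]
For $p\in Z$, \eqref{e:collar} gives $\epsilon<h(D^ip)<1-\epsilon$ for all $i$.

Let $p,p'\in Z$ with $\dist(p,p')\le c\epsilon^{4j+2}\mu^{-i}$, and join them by a shortest path. By \eqref{e:growth}, its image under $D^i$ has length at most $\epsilon/2$ up to its first exit from $Y^\circ$. Hence it never exits, and $\dist(D^ip,D^ip')\le\epsilon/2$. It follows that $d_c(\pi D^ip,\pi D^ip')\lesssim1$, and so
\[
d_c(F_\infty p,F_\infty p')\lesssim2^{-i}\le\mu^{-i(1-\eta)}.
\]
Choose the largest admissible $i$; if there is none, use $d_c(F_\infty,\pi)\lesssim1$. For $p,p'\in Z$ in a fixed bounded set, we obtain
\begin{equation}\label{e:holder}
d_c(F_\infty p,F_\infty p')\lesssim\epsilon^{-4j-2}\dist(p,p')^{1-\eta}.
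\end{equation}

Fix a Lipschitz function $h_0:\R^{2j+1}\to[0,1]$ equal to $1$ on $B(0,2)$ and to $0$ outside $B(0,3)$. For a large constant $N=N(j)$, put $e(x)=(\delta_Nx,h_0(x))$ and
\[
\Omega=\{x:h(D^ie(x))=1\text{ for some }i\},\qquad F=\delta_{1/N}\circ F_\infty\circ e.
\]
By \eqref{e:collar}, $\Omega$ is open. So is the set defined in the same way with $0$ in place of $1$, and the two sets are disjoint. Thus $B(0,2)\subset\Omega\subset B(0,3)$ and $e(\partial\Omega)\subset Z$. The H\"older bound follows from \eqref{e:holder}. Finally, $d_c(F(x),x)\lesssim1/N$, so $|F(x)-x|\le1/4$ on $\overline B(0,3)$ if $N$ is large.
\end{proof}

\subsection{Lower bounds for jets}

\begin{proposition}\label{p:lower}
In each of the following cases there is an $L$-jet on a subset of $\R^k$, all of whose extensions to $L'$-jets on $\R^k$ satisfy the stated bound.
\begin{enumerate}
\item If $k\ge2$: $L'\gtrsim\sqrt L$.
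\item If $m=0$: $L'\ge L^2$.
\item If $k>m\ge1$: $L'\gtrsim L^{(m+1)/m}$.
\item If $k>m\ge1$ and $L$ is large: $L'\gtrsim L^{\min\{k/m,\,2\}}(\log L)^{-8m-4}$.
\item If $m\ge1$ and $k\ge2m+2$: $L'\gtrsim L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extensions are denoted by $(\bar z,\bar y,\bar f)$.

(1) On $\{0,e_1\}$ take $z=0$, $f=0$, $y(0)=0$ and $y(e_1)=Le_2$. Any extension satisfies $L=R(0,e_2)-R(e_1,e_2)\le3L'^2$.

(2) On $\{0,e_1\}$ take $y=0$, $f(0)=0$ and $f(e_1)=L^2$. On the segment $[0,e_1]$ we have $d\bar f=\bar y\cdot dx$ and $|\bar y|\le L'$. Hence $L^2\le L'$.

\medskip

Parts (3) and (4) share a construction. Let $1\le j\le m$ with $m+j\le k$, and use coordinates $(x,s)$ on $\R^{2j}\times\R^{m-j}\subset\R^k$. Let $E_0\subset\overline B(0,3)\subset\R^{2j}$ be nonempty, and let $(u_0,v_0,f_0):E_0\to\G_j$ be $A$-Lipschitz, with $A\ge1$. For $\lambda=cL/A$, the formulas
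\[
u=\lambda(u_0(x),s),\qquad v=\lambda(v_0(x),0),\qquad y=0,\qquad f=\lambda^2f_0(x)
\]
define an $L$-jet on $E_0\times\R^{m-j}$. Given an extension, define $G=(G_1,G_2)$ on $\R^{m+j}$ by
\[
G_1=\lambda^{-1}(\bar u_1,\dots,\bar u_j,\bar v_1,\dots,\bar v_j),\qquad G_2=\lambda^{-1}(\bar u_{j+1},\dots,\bar u_m).
\]
Up to a constant, the Jacobian form of $\lambda G$ is
\[
(d\bar u\wedge d\bar v)^j\wedge d\bar u_{j+1}\wedge\dots\wedge d\bar u_m .
\]
By Lemma \ref{l:inf}(1), $|d\bar u\wedge d\bar v|\lesssim L'$ almost everywhere on $\R^{m+j}$. Hence $|\det DG|\lesssim\lambda^{-m-j}L'^m$.

Suppose now that we have an open set $O\subset B(0,3)\subset\R^{2j}$, a ball $B_0$, and a continuous map $\zeta:\overline O\to\R^{2j}$ such that:
\begin{itemize}
\item[$(*)$] the segment from $\zeta(x)$ to $G_1(x,s)$ avoids $B_0$ for all $x\in\partial O$ and all $s$, and $\zeta$ has degree one on $O$ over $B_0$.
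\end{itemize}
For $x\in\overline O$ we have $|G_2(x,s)-s|\le b:=6L'/\lambda$. The linear homotopy from $G$ to $(\zeta(x),s)$ shows that, for $T>b$,
\[
G(O\times(-T,T)^{m-j})\supset B_0\times(-T+b,T-b)^{m-j}.
\]
Applying the area formula and letting $T\to\infty$, we get
\begin{equation}\label{e:vol}
|B_0|\,\lambda^{m+j}\lesssim L'^m.
\end{equation}

(3) Take $j=1$. Let $O$ be the unit disc, $E_0=\partial O$, and $\zeta(x)=(x_1,x_1x_2)$. On $E_0$ put $(u_0,v_0)=\zeta$ and $f_0=-x_2^3/3$. Then $df_0=v_0\,du_0$ along the circle. So this is a smooth horizontal curve, and $A\lesssim1$. The point $(1/2,0)$ is not in $\zeta(\partial O)$, and has a single preimage, at which the Jacobian is positive. As $G_1=\zeta$ for $x\in\partial O$, condition $(*)$ holds for a fixed small ball about this point. Now use \eqref{e:vol}.

(4) We may assume $L'\le L^2$. Take $j=\min\{k,2m\}-m$, and apply Theorem \ref{t:sphere} with $\eta=1/\log L$. Put $O=\Omega\cap(\R^{2j}\times\{0\})$, so that $\partial O\subset\partial\Omega$. Let $E_0$ be a maximal $L^{-3}$-separated subset of $\partial O$. The restriction of $F$ to $E_0$ is $A$-Lipschitz with
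\[
A\sim\eta^{-4j-2}L^{3\eta}\sim(\log L)^{4j+2}.
\]
For large $L$ we have $\lambda\ge1$. Comparing $x\in\partial O$ with a nearest point of $E_0$ gives
\[
|G_1(x,s)-x|\le L'L^{-3}+\tfrac14+L^{-3}\le1.
\]
Since $|x|\ge2$ on $\partial O$, condition $(*)$ holds with $\zeta=\mathrm{id}$ and $B_0=B(0,1)$. By \eqref{e:vol}, $L'\gtrsim(L/A)^{(m+j)/m}$. This gives the claim, because $j\le m$.

\medskip

(5) We use the following theorem of David and Toro \cite[Corollary 2.19 and Remark 2.25]{DT}. For every $d$ and all sufficiently small $\eta>0$, there is a map $\Theta:\overline B^d(0,3)\to\R^{d+1}$ such that $|\Theta(x)-\Theta(x')|$ is comparable to $|x-x'|^{1-\eta}$.

Take $d=2m+1$ and fix such an $\eta\le1/(2m+2)$, depending only on $m$. Let $\Omega$ and $F$ be given by Theorem \ref{t:sphere} with $j=m$. The map $F\circ\Theta^{-1}$ is Lipschitz from $E=\Theta(\partial\Omega)\subset\R^{2m+2}\subset\R^k$ to $\G_m$. So for $\lambda=cL$, we obtain an $L$-jet on $E$ by setting $(z,f)=\delta_\lambda\circ F\circ\Theta^{-1}$ and $y=0$.

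Let $g$ be the Whitney extension of $\Theta|_{\partial\Omega}$; see \cite[Chapter VI]{St}. It is continuous on $\overline\Omega$ and smooth in $\Omega$. With $\varrho=\dist(\cdot,\partial\Omega)$, it satisfies
\[
|Dg|\lesssim\varrho^{-\eta},\qquad\dist(g,E)\lesssim\varrho^{1-\eta}.
\]
Given an extension of the jet, put $G=(\bar z,\bar f)\circ g$. On $\partial\Omega$ we have $G=\delta_\lambda\circ F$. By degree theory, $G(\Omega)$ contains $\delta_\lambda B(0,1)$, whose volume is $\sim\lambda^{2m+2}$.

The volume form of $\R^{2m+1}$ is a constant multiple of $(df-v\cdot du)\wedge(du\wedge dv)^m$. By Lemma \ref{l:inf}(1), its pullback under $G$ is the same multiple of
\[
\big((\bar y\circ g)\cdot dg\big)\wedge\big(d(\bar y\circ g)\wedge dg\big)^m.
\]
Since $\bar y=0$ on $E$, we have $|\bar y\circ g|\lesssim L'\varrho^{1-\eta}$. Therefore
\[
|\det DG|\lesssim L'^{\,m+1}\varrho^{1-(2m+2)\eta}\lesssim L'^{\,m+1}.
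\]
The area formula gives $\lambda^{2m+2}\lesssim L'^{\,m+1}$, that is, $L'\gtrsim L^2$.
\end{proof}

\subsection{Sharp bounds for intrinsic Lipschitz graphs}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:jet}, we may work with jets, at the cost of factors of $2$ in $L$ and $L'$. Clearly $\Lambda_{k,n}(L)\ge L$.

An $L$-jet is an $(a,a^2)$-jet for $a=\max\{L,\sqrt L\}$. If $k=1$, it is also one for $a=2L$, by the observation after \eqref{e:cocycle}. Proposition \ref{p:free} yields $L'\le C\max\{a,a^2\}$. This proves (4) and the upper bounds in (3). The remaining lower bound in (3) is Proposition \ref{p:lower}(1).

The upper bound in (1) follows from Theorem \ref{t:ext} if $k\le2m$, and from (4) otherwise. For the lower bound, use $\Lambda_{k,n}(L)\ge L$ if $k\le m$ or if $L$ is bounded, Proposition \ref{p:lower}(2) if $m=0$, and Proposition \ref{p:lower}(4) in all other cases.

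Finally, no logarithm is lost if $k\le m$ or $m=0$. If $m\ge1$, Proposition \ref{p:lower}(3) removes it when $k=m+1$ or $m=1$, and Proposition \ref{p:lower}(5) removes it when $k\ge2m+2$. This proves (2).
\end{proof}

\end{document}
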